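\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hen}{\mathbb{H}}
\newcommand{\hen}{\mathrm{h}}
\newcommand{\Imu}{\mathbb{I}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Csum}{C_{\text{sum}}}

\begin{document}

\title{A Short Proof of the Optimality of Secure Communication Without Cooperative Jamming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the two-user Gaussian interference channel with confidential messages. Chen found conditions on the channel strengths under which Gaussian wiretap coding, with interference treated as noise and no cooperative jamming, comes within a constant gap of the secure sum capacity. We give a short proof of this theorem. The converse replaces the interference at one receiver by an \emph{independent copy} and bounds a single joint entropy from both sides. The same three lines serve the deterministic model, where they give the exact secure sum capacity. For the Gaussian model they also lower the gap from $10$ bits to less than $7.2$ bits.
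\end{abstract}

\section{Introduction}

Information-theoretic secrecy goes back to Shannon \cite{Shannon}. The largest rate that can be kept from an eavesdropper was determined by Wyner for degraded channels \cite{Wyner}, by Csisz\'ar and K\"orner for general channels \cite{CK}, and by Leung-Yan-Cheong and Hellman for the Gaussian channel \cite{LH}. In an interference channel with confidential messages \cite{LMSY}, each receiver is also an eavesdropper on the other link.

Many schemes for such networks rely on cooperative jamming, in which a transmitter sends random signals to conceal the message of another user \cite{TY,LMSY,XU14,XU15,GTJ}. Chen \cite{Chen17} showed that, over a large regime of the two-user channel, jamming can gain only a bounded number of bits. In that regime it is enough to use a Gaussian wiretap codebook at each transmitter and to treat interference as noise at each receiver (the GWC-TIN scheme). He also proved an exact counterpart for the deterministic model of \cite{ADT}. A version for real-valued channels, with a gap of $11$ bits, appears in \cite{Chen18}.

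The substance of these results is the converse. In \cite{Chen17}, Fano's inequality and the secrecy constraints reduce it to bounding $\hen(y_2|w_1)-\hen(y_1|w_1)$, where $y_k$ is the output at receiver~$k$ and $w_1$ is the first message. A rescaled input with artificial noise is then introduced, and the difference is expanded into a mutual information and four conditional entropies. Each of the four needs its own estimate, and the expansion is carried out once for each channel model. The same auxiliary signal is used by Chen and Geng \cite{CG} for the wiretap channel with a helper.

In this work we keep the first reduction and remove the expansion. We let receiver~1 observe its own signal through an independent copy of its interference plus noise. The joint law of its message and output is unchanged, so the comparison between the copy and the original is exact and introduces no error term. Three lines, common to both models, then leave one conditional entropy to estimate. That entropy corresponds to the last of Chen's four terms, and we estimate it as he does, by a linear prediction or by counting bits.

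The three lines are modeled on the proof of the entropic Ruzsa triangle inequality, $\hen(a-c)+\hen(b)\le \hen(a-b)+\hen(b-c)$ for independent $a,b,c$ \cite{Ruzsa,Tao,KM}, although we do not invoke the inequality itself. Sumset inequalities were applied to interference channels without secrecy in \cite{EO}. Resampled interference also occurs in the outer bound of Telatar and Tse \cite{TT}. Their copy shares the codeword of the original, whereas ours has a fresh codeword as well as fresh noise.

The paper is arranged as follows. Section~\ref{sec:model} sets up the two models and derives the achievable rates. Section~\ref{sec:main} states the results. The converse is in Sections~\ref{sec:both}--\ref{sec:gau}, and Section~\ref{sec:concl} concludes. We write $\Imu$, $\Hen$ and $\hen$ for mutual information, entropy and differential entropy, all in bits, and $(u)^+=\max\{u,0\}$. The indices $k,\ell$ satisfy $\{k,\ell\}=\{1,2\}$. A signal without a time index is the whole block of length $n$.

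\section{System models and preliminaries}\label{sec:model}

We write both channels in the form
\begin{equation}
y_k=g_{kk}x_k+s_k,\qquad s_k\triangleq g_{k\ell}x_\ell+z_k, \label{eq:channel}
\end{equation}
so that $s_k$ is the interference plus noise at receiver~$k$. Transmitter~$k$ maps a uniform message $w_k\in\{1,\dots,2^{nR_k}\}$ to $x_k$ with the help of private randomness. Thus $(w_1,x_1)$, $(w_2,x_2)$, $z_1$ and $z_2$ are mutually independent. We call $(R_1,R_2)$ achievable if, for every $\epsilon>0$, there are codes of arbitrarily large length $n$ with
\begin{equation}
\Pr[\hat w_k\neq w_k]\le\epsilon,\qquad \Imu(w_k;y_\ell)\le n\epsilon,\qquad k=1,2, \label{eq:code}
\end{equation}
where $\hat w_k$ is decoded from $y_k$. The secure sum capacity $\Csum$ is the supremum of $R_1+R_2$ over achievable pairs.

\subsection{Gaussian interference channel}

Here the link from transmitter~$i'$ to receiver~$i$ has gain $g_{ii'}=\sqrt{P^{\alpha_{ii'}}}e^{j\theta_{ii'}}$, with $P\ge1$ and $\alpha_{ii'}\ge0$. The noise symbols are i.i.d.\ $\CN(0,1)$, and the inputs obey $\E|x_k(t)|^2\le1$. The receivers know the gains, while the transmitters need only know their magnitudes. We abbreviate
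\[
a_1\triangleq P^{\alpha_{11}-\alpha_{21}},\qquad a_2\triangleq P^{\alpha_{22}-\alpha_{12}}.
\]

\subsection{Deterministic interference channel}

Here the link strengths are integers $m_{ii'}\ge0$ with maximum $q$. The symbols lie in $\F_2^q$, and $z_k=0$. The gain $g_{ii'}$ acts on each symbol by moving its top $m_{ii'}$ bits to the lowest $m_{ii'}$ levels and filling the other levels with zeros. Levels are numbered $1,\dots,q$ from the top.

\subsection{The scheme without jamming for the deterministic channel}

Transmitter~$k$ places message bits on levels $m_{\ell k}+1,\dots,m_{kk}$ and zeros elsewhere. Then $g_{\ell k}x_k=0$, so there is neither interference nor leakage, and
\begin{equation}
R_k=(m_{kk}-m_{\ell k})^+ \label{eq:detrate}
\end{equation}
is achieved. As in \cite{Chen17}, this is called the WoCJ scheme.

\subsection{The scheme without jamming for the Gaussian channel}\label{sec:scheme}

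The GWC-TIN scheme achieves the rates
\begin{equation}
\bigl(\log(1+a_k/2)-1\bigr)^+,\qquad k=1,2. \label{eq:gaurate}
\end{equation}
In \cite{Chen17} this is quoted from the coding theorems of \cite{LMSY,XU15}. We include the standard argument of Wyner for completeness. It uses only the Gaussian random coding theorem \cite{Gallager}: with i.i.d.\ $\CN(0,\sigma^2)$ codewords, independent white $\CN(0,N)$ noise and a rate below $\log(1+\sigma^2/N)$, the average error probability of minimum-distance decoding decays exponentially in $n$.

\subsubsection{Codebook}
Fix $\gamma\in(0,1)$ and a small $\delta>0$, and put
\[
R_k=\log\Bigl(1+\frac{\gamma a_k}{1+\gamma}\Bigr)-\log(1+\gamma),\qquad R_k'=\log(1+\gamma)-\delta .
\]
If $R_k\le0$, transmitter~$k$ is silent. Otherwise its codebook $\Bc_k$ consists of $2^{n(R_k+R_k')}$ words with i.i.d.\ $\CN(0,\gamma P^{-\alpha_{\ell k}})$ entries, indexed by $(w_k,w_k')$. The index $w_k'\in\{1,\dots,2^{nR_k'}\}$ is chosen privately and uniformly.

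\subsubsection{Decoding}
Averaged over $\Bc_\ell$, the signal $s_k$ is white Gaussian noise of variance at most $1+\gamma$, independent of $\Bc_k$ and $(w_k,w_k')$. The desired signal has power $\gamma a_k$. Hence receiver~$k$ decodes $(w_k,w_k')$ with exponentially small average error probability.

\subsubsection{Secrecy}
For fixed codebooks, $y_\ell$ is $s_\ell$ plus a signal independent of $(w_k,s_\ell)$, so $\Imu(w_k;y_\ell)\le\Imu(w_k;s_\ell)$. The channel from $x_k$ to $s_\ell$ has signal-to-noise ratio $\gamma$. Given $w_k$, the index $w_k'$ can therefore be decoded from $s_\ell$, and Fano's inequality yields
\begin{align*}
\Imu(w_k;s_\ell|\Bc_k)&=\Imu(w_k,w_k';s_\ell|\Bc_k)-\Imu(w_k';s_\ell|w_k,\Bc_k)\\
&\le n\log(1+\gamma)-nR_k'+o(n)=n\delta+o(n).
\end{align*}
By Markov's inequality, with probability at least $3/5-o(1)$ both values of $\Imu(w_k;s_\ell)$ are at most $5n\delta$ and both error probabilities are $o(1)$. Since $\gamma<1$ and the codebooks are exponentially large, Chebyshev's inequality shows that all the power constraints hold with probability $1-o(1)$. Suitable codebooks thus exist.\footnote{They can be chosen without knowing the phases. Neither $\Imu(w_k;s_\ell)$ nor the powers depend on the phases, and the error probability at receiver~$k$ depends on them only through $\theta_{k\ell}-\theta_{kk}$. By a union bound, one pair of codebooks serves $n$ equally spaced values of this angle. Changing the angle by at most $2\pi/n$ changes the output law, given the codewords, by $O(1/n)$ in average relative entropy. By Pinsker's inequality the error probability then changes by $o(1)$.} As $\delta$ is arbitrary, $(R_1^+,R_2^+)$ is achievable, and $\gamma\to1$ gives \eqref{eq:gaurate}.

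\section{Main results}\label{sec:main}

\subsection{Results for the deterministic channel}

The first result is \cite[Theorem~1]{Chen17}.

\begin{theorem}\label{thm:det}
Suppose that the deterministic channel satisfies
\begin{equation}
m_{\ell\ell}+(m_{kk}-m_{k\ell})^+\ge m_{12}+m_{21},\qquad k=1,2. \label{eq:detcond}
\end{equation}
Then the WoCJ scheme is optimal, and $\Csum=(m_{11}-m_{21})^++(m_{22}-m_{12})^+$.
\end{theorem}
\begin{proof}
Achievability is \eqref{eq:detrate}. The converse is Lemma~\ref{lm:det} with Remark~\ref{rk:det}.
\end{proof}

The threshold for the symmetric channel in \cite[Theorem~2]{Chen17} follows.\footnote{That theorem also gives the value of the capacity beyond the threshold. It combines the bound in Lemma~\ref{lm:det} below with the jamming schemes of \cite{GTJ} and the outer bounds of \cite{MM}. We do not reprove those two earlier results.}

\begin{corollary}
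Let $m_{11}=m_{22}=m_d$ and $m_{12}=m_{21}=m_c$, and assume $\Csum>0$. The WoCJ scheme is optimal if and only if $m_c\le 2m_d/3$.
\end{corollary}
\begin{proof}
If $m_c\le 2m_d/3$, then \eqref{eq:detcond} holds. If $m_c\ge m_d$, the scheme has rate zero. In the remaining case, $d\triangleq m_d-m_c\ge1$ and $2d+1\le m_c$, and we add one jammed bit in the manner of \cite{GTJ}. Transmitter~1 puts an extra message bit $b$ on level $1$, and transmitter~2 puts a uniform random bit $u$ on level $d+1$. Receiver~1 sees $b$ and $u$ on levels $1$ and $2d+1$, while receiver~2 sees only $b\oplus u$, on level $d+1$. The levels used by the WoCJ scheme are untouched, so the secure sum rate increases by one.
\end{proof}

\subsection{Results for the Gaussian channel}

The next statement is the main theorem of \cite{Chen17}, with a smaller gap.

\begin{theorem}\label{thm:gau}
Suppose that the Gaussian channel satisfies
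\begin{equation}
\alpha_{\ell\ell}+(\alpha_{kk}-\alpha_{k\ell})^+\ge\alpha_{12}+\alpha_{21},\qquad k=1,2. \label{eq:gaucond}
\end{equation}
Then
\begin{equation}
\sum_{k=1}^2\bigl(\log(1+a_k/2)-1\bigr)^+\;\le\;\Csum\;\le\;\sum_{k=1}^2\log(1+3a_k). \label{eq:main}
\end{equation}
The GWC-TIN scheme achieves the left side, and the two sides differ by less than $2\log12<7.2$ bits.
\end{theorem}
\begin{proof}
Achievability is \eqref{eq:gaurate}. The converse is Lemma~\ref{lm:gau} with Remark~\ref{rk:gau}. The gap for user~$k$ is at most $\log\frac{4(1+3a_k)}{2+a_k}<\log12$.
\end{proof}

Under the same conditions, \cite[Theorem~3]{Chen17} places $\Csum$ between $\sum_k\log(1+a_k/2)-2$ and $\sum_k\log(1+2a_k)+4$. Both bounds follow from \eqref{eq:main}. Dividing \eqref{eq:main} by $\log P$ gives the secure sum generalized degrees of freedom (GDoF).

\begin{corollary}[GDoF result]
Under \eqref{eq:gaucond}, $\Csum/\log P\to(\alpha_{11}-\alpha_{21})^++(\alpha_{22}-\alpha_{12})^+$ as $P\to\infty$. This applies in particular to the symmetric channel with $\alpha_{12}=\alpha_{21}\le\frac23\alpha_{11}=\frac23\alpha_{22}$.
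\end{corollary}

\section{Converse common to both channels}\label{sec:both}

In this section $\hen$ is to be read as $\Hen$ in the deterministic model, where $\hen(z_k)=0$. In the Gaussian model all the entropies below are finite, because each signal has finite power and contains its own independent Gaussian noise.

Fix a code satisfying \eqref{eq:code}. Let the block $\tilde s_k$ have the same law as the block $s_k$ and be independent of everything else. Define
\begin{equation}
\tilde y_k\triangleq g_{kk}x_k+\tilde s_k,\qquad \Delta_k\triangleq\hen(y_\ell|\tilde y_k,s_k)-\hen(z_k). \label{eq:copy}
\end{equation}

\begin{lemma}\label{lm:key}
In either model, $n(R_1+R_2-\epsilon')\le\Delta_1+\Delta_2$, where $\epsilon'=(R_1+R_2+2)\epsilon+2/n$.
\end{lemma}
\begin{proof}
We start as in \cite{Chen17} (see also \cite{LMSY}). By Fano's inequality and \eqref{eq:code},
\begin{align}
n(R_1+R_2-\epsilon')&\le\Imu(w_1;y_1)-\Imu(w_1;y_2)+\Imu(w_2;y_2)-\Imu(w_2;y_1)\nonumber\\
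&=\bigl[\hen(y_2|w_1)-\hen(y_1|w_1)\bigr]+\bigl[\hen(y_1|w_2)-\hen(y_2|w_2)\bigr].\label{eq:fano}
\end{align}
By symmetry it suffices to bound the first bracket by $\Delta_1$. We have
\begin{align}
\hen(y_2|w_1)+\hen(\tilde s_1)+\hen(z_1)
&=\hen(y_2|w_1)+\hen(\tilde y_1,s_1|x_1,x_2,z_2,w_1)\label{eq:k1}\\
&\le\hen(y_2,\tilde y_1,s_1|w_1)\label{eq:k2}\\
&\le\hen(\tilde y_1|w_1)+\hen(s_1)+\hen(y_2|\tilde y_1,s_1).\label{eq:k3}
\end{align}
Here \eqref{eq:k1} holds because, given $(x_1,x_2,z_2,w_1)$, the pair $(\tilde y_1,s_1)$ is a translate of $(\tilde s_1,z_1)$, whose components are independent of each other and of the conditioning. Step \eqref{eq:k2} holds because $y_2$ is a function of $(x_1,x_2,z_2)$ and conditioning cannot increase entropy. Step \eqref{eq:k3} is the chain rule with some conditioning dropped.

Now $s_1$ and $\tilde s_1$ have the same law, and each is independent of $(w_1,x_1)$. Hence $\hen(\tilde s_1)=\hen(s_1)$ and $\hen(\tilde y_1|w_1)=\hen(y_1|w_1)$. Substituting these gives $\hen(y_2|w_1)-\hen(y_1|w_1)\le\Delta_1$.
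\end{proof}

It remains to ask how well $y_\ell$ can be predicted from $\tilde y_k$ and $s_k$.

\section{Converse for the deterministic channel}\label{sec:det}

\begin{lemma}\label{lm:det}
For all link strengths,
\[
\Csum\le\sum_{k=1}^2\max\bigl\{m_{\ell k}-(m_{kk}-m_{k\ell})^+,\ m_{\ell\ell}-m_{k\ell},\ 0\bigr\}.
\]
\end{lemma}

\begin{remark}[Converse of Theorem~\ref{thm:det}]\label{rk:det}
Condition \eqref{eq:detcond} says that the first entry of each maximum is at most the second. The bound then equals the sum of the rates \eqref{eq:detrate}.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lm:det}]
The symbol $\tilde s_1(t)$ occupies only the lowest $m_{12}$ levels, so $\tilde y_1(t)$ reveals the top $(m_{11}-m_{12})^+$ bits of $x_1(t)$. The symbol $s_1(t)$ reveals the top $m_{12}$ bits of $x_2(t)$. These bits determine $y_2(t)$ except on its lowest $\max\{m_{21}-(m_{11}-m_{12})^+,\,m_{22}-m_{12},\,0\}$ levels, and so $\Delta_1/n$ is at most this number. Exchange the users to bound $\Delta_2$, and let $\epsilon'\to0$ in Lemma~\ref{lm:key}.
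\end{proof}

\section{Converse for the Gaussian channel}\label{sec:gau}

\begin{lemma}\label{lm:gau}
For all channel strengths and phases,
\[
\Csum\le\sum_{k=1}^2\log(1+a_\ell+2b_\ell),\qquad\text{where } b_\ell\triangleq P^{\alpha_{\ell k}-(\alpha_{kk}-\alpha_{k\ell})^+}.
\]
\end{lemma}

\begin{remark}[Converse of Theorem~\ref{thm:gau}]\label{rk:gau}
Condition \eqref{eq:gaucond} gives $b_1\le a_1$ and $b_2\le a_2$, which yields the right side of \eqref{eq:main}.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lm:gau}]
Let $v=z_2-\frac{g_{22}}{g_{12}}z_1$. This noise has mean zero and variance $1+a_2$ per symbol, and it is independent of $x_1$ and $\tilde s_1$. From \eqref{eq:channel} and \eqref{eq:copy},
\begin{align}
y_2-\frac{g_{22}}{g_{12}}s_1&=v+g_{21}x_1,\label{eq:r1}\\
y_2-\frac{g_{22}}{g_{12}}s_1-\frac{g_{21}}{g_{11}}\tilde y_1&=v-\frac{g_{21}}{g_{11}}\tilde s_1.\label{eq:r2}
\end{align}
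If $\alpha_{11}\le\alpha_{12}$, let $r$ be the residual \eqref{eq:r1}, whose last term has power at most $P^{\alpha_{21}}=b_2$. Otherwise let $r$ be the residual \eqref{eq:r2}, whose last term has power at most $P^{\alpha_{21}-\alpha_{11}}(1+P^{\alpha_{12}})\le2b_2$. Either way $\E|r(t)|^2\le1+a_2+2b_2$. Since $y_2-r$ is a function of $(\tilde y_1,s_1)$, and Gaussian variables maximize entropy at a given power,
\[
\Delta_1\le\hen(r)-\hen(z_1)\le n\log(1+a_2+2b_2).
\]
Exchange the users to bound $\Delta_2$, and let $\epsilon'\to0$ in Lemma~\ref{lm:key}.
\end{proof}

\section{Conclusion and discussion}\label{sec:concl}

Chen's optimality theorems for secure communication without jamming follow from the chain \eqref{eq:k1}--\eqref{eq:k3} and one prediction of an output. The role of the copy is visible in that chain: the fresh entropy $\hen(\tilde s_1)$ on the left cancels the cost $\hen(s_1)$ of revealing the true interference on the right. The chain uses neither the power constraint nor the form of the gains, so Lemma~\ref{lm:key} holds unchanged for multiple antennas. We have not addressed the question, raised in \cite{Chen17}, of whether \eqref{eq:detcond} and \eqref{eq:gaucond} are necessary for asymmetric channels.

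\end{document}
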